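\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\trans}{^\top}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\mptn}{\mathcal{S}}
\newcommand{\mdso}{\ddot{\mathcal{S}}}
\renewcommand{\hom}{\operatorname{Hom}}
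\newcommand{\het}{\operatorname{Het}}
\newcommand{\bhom}{\beta_{\mathrm{hom}}}
\newcommand{\bhet}{\beta_{\mathrm{het}}}
\newcommand{\ns}{\mathfrak{S}}
\newcommand{\nw}{\mathfrak{W}}

\title{Flux matrix, nodal domain, and eigenvalue multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all positions that an eigenvalue of a real symmetric matrix can take in the spectrum when the signs of the off-diagonal entries and of an eigenvector are prescribed. This strengthens Lin's bounds on nodal domains and nodal counts to bounds that are attained for every sign pattern. For a discrete Schr\"odinger operator on a $3$-connected graph of Euler genus $\gamma$ and for $k\geq 2$, we then prove that an eigenvector of $\lambda_k$ has at most $2k-2+2\gamma$ strong nodal domains, which is sharp for each $\gamma$ and all large $k$, and that $\lambda_k$ has multiplicity at most $3k-3+4\gamma$.
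\end{abstract}

\medskip

\noindent{\bf AMS subject classifications:} 05C10, 05C50, 15A18, 15B35, 39A12.

\section{Introduction}

Consider a real symmetric matrix $A$ with eigenvalues $\lambda_1\leq\cdots\leq\lambda_n$ and an eigenvector $\by$ for the eigenvalue $\lambda$. If we know only the signs of the entries of $\by$ and of the off-diagonal entries of $A$, for which $k$ is $\lambda=\lambda_k$ possible? Fiedler's theorem on trees \cite{Fiedler75}, the discrete nodal domain theorems \cite{DGLS01,Mohammadian16,GL23}, and the lower bounds in \cite{Berkolaiko08,XY12,GL23,BBG25} all give necessary conditions on $k$. Lin \cite{Lin26} recently unified and extended many of them. In this paper, we give a condition that is necessary and sufficient.

We follow the notation of \cite{Lin26}. For a finite simple graph $G=(V,E)$ on $n$ vertices, $\mptn(G)$ is the set of real symmetric matrices indexed by $V$ whose nonzero off-diagonal entries occur exactly at the edges. Those with nonpositive off-diagonal entries are the \emph{discrete Schr\"odinger operators}, and they form the set $\mdso(G)$. Let $A\in\mptn(G)$ and $\by\in\mathbb{R}^V$. An edge $\{u,v\}$ is \emph{homogeneous} if $(\by)_u(A)_{u,v}(\by)_v<0$ and \emph{heterogeneous} if this product is positive. These edges form the sets $\hom(A,\by)$ and $\het(A,\by)$, and $|\het(A,\by)|$ is the \emph{nodal count}. The zero set $V_{\by=0}$ has $z$ vertices, and the support $V_{\by\neq0}$ induces a subgraph $G_*$ with $c_*$ components and cyclomatic number $\beta_*$. The \emph{strong (nodal) domains} are the vertex sets of the components of $(V_{\by\neq0},\hom(A,\by))$, and $\ns(A,\by)$ is their number.

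Write $n_+(M)$, $n_-(M)$, $n_0(M)$ for the numbers of positive, negative, and zero eigenvalues of $M$. Without an argument, they refer to $M=A-\lambda I$. The strongest form of Lin's theorem \cite[Theorem~4.7]{Lin26} states that every eigenvector satisfies
\begin{equation}
\label{eq:lin}
    n_-+\max\{c_*,n_0+p\}-z-\beta_*\leq\ns(A,\by)\leq n_-+\min\{c_*-p,n_0\},
\end{equation}
where $p$ counts certain cut vertices called signed zeros. Lin also defines a number $\nw(A,\by)$ of weak nodal domains, which depends only on the signs, and proves $\nw(A,\by)\leq n_-+1$ for connected graphs. He asks whether given signs always admit a realization for which the bounds are tight, and whether $\nw(A,\by)$ can be computed efficiently.

We use the rank $\rho$ of the \emph{flux matrix}, which records what each component of $G_*$ contributes to the eigenvalue equation at each zero of $\by$. We prove
\begin{equation}
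\label{eq:main}
    n_-+n_0+\rho-z-\tau\leq\ns(A,\by)\leq n_-+c_*-\rho,
\end{equation}
where $\tau\leq\beta_*$ depends only on the signs and $\rho\geq\max\{p,c_*-n_0\}$. Thus \eqref{eq:main} implies \eqref{eq:lin}, and it can improve both sides by $n/4$ at once. Moreover, for every sign pattern and every feasible $\rho$, each side of \eqref{eq:main} is attained. If $\rho_{\min}$ is the least rank allowed by the signs, then $\lambda=\lambda_k$ is possible if and only if
\begin{equation}
\label{eq:range}
    \ns(A,\by)-c_*+\rho_{\min}+1\leq k\leq n-\ns(-A,\by)+c_*-\rho_{\min}.
\end{equation}

For discrete Schr\"odinger operators, one would like a bound in terms of $k$ and the graph alone, as in Courant's theorem. The best such bounds known to us are due to Lin, Lippner, Mangoubi, and Yau \cite{LLMY10}. For $k\geq2$, they obtain $\ns(A,\by)\leq\Delta(k-1)$ on connected graphs of maximum degree $\Delta$, and $\ns(A,\by)\leq6(k-1)+14(2g-2)$ on $3$-connected graphs of orientable genus $g$ (the last term should be omitted when $g=0$). Under an additional volume growth condition, they bound the multiplicity of $\lambda_k$ on the latter graphs by $2[6(k-1)+15(2g-2)]^2$. We replace these three bounds by
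\[
    (\Delta-1)(k-1)+1,\qquad 2(k-1)+2\gamma,\qquad\text{and}\qquad 3(k-1)+4\gamma,
\]
respectively, where $\gamma\leq2g$ is the Euler genus. The first is sharp for all $\Delta,k\geq2$. The second is sharp for each $\gamma$ and all large $k$. The third needs no growth condition and has the optimal order of magnitude.

Several ingredients come from earlier work. We use the congruent quotient matrix as in \cite{Lin26}, and the passage from $A$ to $-A$ as in \cite{GL23,Lin26}. The columns of the flux matrix are essentially the vectors $\varphi_v$ of \cite{LLMY10}, and a version of the upper bound in \eqref{eq:main} for $A\in\mdso(G)$ is implicit in the proof given there. When $\by$ has no zeros, we have $\rho=0$ and the problem concerns signed Laplacian matrices. In that case the inertia bounds and the parameter $\tau$ are due to Bronski and DeVille \cite{BD14}; see also \cite{HMOD19,MU24}.

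Section~\ref{sec:flux} defines the flux matrix and relates its rank to the inertia. We prove \eqref{eq:main} in Section~\ref{sec:strong}, and its sharpness and \eqref{eq:range} in Section~\ref{sec:real}. Section~\ref{sec:genus} treats bounded degree and bounded genus, and Section~\ref{sec:mult} treats the multiplicity. In Section~\ref{sec:hard}, we show that both $\rho_{\min}$ and $\nw(A,\by)$ are NP-hard to compute. Section~\ref{sec:conclusion} lists what remains open.

We close with some notation. The submatrix of $M$ with rows in $X$ and columns in $Y$ is $M[X,Y]$, and $M[X]=M[X,X]$. The vector $\by_X\in\mathbb{R}^V$ agrees with $\by$ on $X$ and is zero elsewhere, and $\be_v$ is a standard basis vector. If $G[X]$ is connected, then $G/X$ is the simple graph obtained by contracting $X$ to one vertex. For $v\notin X$, the symbol $s(v,X)$ describes the nonzero numbers among $(A)_{v,u}(\by)_u$ with $u\in X$. It is $0$ if there are none; otherwise it is $+$ if all are positive, $-$ if all are negative, and $\circledast$ if both signs occur.

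\section{Flux matrix and basic tools}
\label{sec:flux}

The matrix $S\trans MS$ is called a congruent quotient matrix in \cite{Lin26}. When it is negative semidefinite, its rank is a lower bound for $n_-(M)$. The possibly larger rank of $MS$ is a lower bound as well.

\begin{lemma}
\label{lem:rank}
Let $M$ be a real symmetric matrix and $S$ a real matrix such that $S\trans MS$ is negative semidefinite. Then $\rank(MS)\leq n_-(M)$.
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto the span of the eigenvectors of $M$ with negative eigenvalues. Suppose $PS\ba=\bzero$. Then $\bx=S\ba$ is a combination of eigenvectors with nonnegative eigenvalues, so $\bx\trans M\bx\leq0$ forces $M\bx=\bzero$. Hence $\ker(PS)\subseteq\ker(MS)$ and $\rank(MS)\leq\rank(PS)\leq n_-(M)$.
\end{proof}

In Section~\ref{sec:mult} we need vectors that satisfy the eigenvalue equation only on their support, so we allow them from the start.

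\begin{definition}
Let $M\in\mptn(G)$. A vector $\by\in\mathbb{R}^V$ is a \emph{local null vector} of $M$ if $M\by$ vanishes on $V_{\by\neq0}$. Its \emph{flux matrix} $F$ has a row for the vertex set $K$ of each component of $G_*$ and a column for each $v\in V_{\by=0}$, with
\[
    (F)_{K,v}=\sum_{u\in K}(M)_{v,u}(\by)_u.
\]
We write $\rho=\rank(F)$. If $X_1,\ldots,X_q$ are the strong domains, then the \emph{domain matrix} $S$ has columns $\by_{X_1},\ldots,\by_{X_q}$, and we write $r(M,\by)=\rank(MS)$. For an eigenvector of $A$ with respect to $\lambda$, these notions refer to $M=A-\lambda I$.
\end{definition}

\begin{proposition}
\label{prop:flux}
Let $M\in\mptn(G)$ and let $\by$ be a local null vector of $M$. Then the following hold.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The space $\Col(S)\cap\ker(M)$ equals $U=\{\sum_K(\bb)_K\by_K: F\trans\bb=\bzero\}$ and has dimension $c_*-\rho$.
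\item $r(M,\by)=\ns(M,\by)-c_*+\rho\leq n_-(M)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B=S\trans MS$. Edges between distinct strong domains are heterogeneous, so for $i\neq j$ the entry $(B)_{i,j}$ is positive if $X_i$ and $X_j$ are adjacent and zero otherwise. Since $M\by$ vanishes on the support of $\by$, we have $B\bone=S\trans M\by=\bzero$. Therefore,
\[
    \ba\trans B\ba=-\sum_{i<j}(B)_{i,j}\bigl((\ba)_i-(\ba)_j\bigr)^2\leq0
\]
for all $\ba$, and Lemma~\ref{lem:rank} gives $r(M,\by)\leq n_-(M)$.

If $MS\ba=\bzero$, then $\ba\trans B\ba=0$, so $\ba$ takes equal values on adjacent strong domains. Thus $S\ba=\sum_K(\bb)_K\by_K$ for some $\bb$. For any $\bb$, the vector $M\sum_K(\bb)_K\by_K$ vanishes on $V_{\by\neq0}$ and equals $F\trans\bb$ on $V_{\by=0}$. This proves (1). The columns of $S$ are independent, so $\ker(MS)$ has dimension $c_*-\rho$, which gives the equality in (2).
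\end{proof}

\section{Bounds for strong domains and nodal counts}
\label{sec:strong}

Let $\bhom$ and $\bhet$ be the cyclomatic numbers of the graphs $(V_{\by\neq0},\hom(A,\by))$ and $(V_{\by\neq0},\het(A,\by))$, and let $\tau=\beta_*-\bhom-\bhet$. These two graphs have $\ns(A,\by)$ and $\ns(-A,\by)$ components, so
\begin{equation}
\label{eq:edges}
\begin{aligned}
    |\hom(A,\by)|&=n-z-\ns(A,\by)+\bhom,\\
    |\het(A,\by)|&=n-z-\ns(-A,\by)+\bhet.
\end{aligned}
\end{equation}
The two numbers add up to $|E(G_*)|=n-z-c_*+\beta_*$, which gives
\begin{equation}
\label{eq:dual}
    \ns(A,\by)+\ns(-A,\by)=n-z+c_*-\tau.
\end{equation}

\begin{theorem}
\label{thm:main}
Let $A\in\mptn(G)$ and let $\by$ be an eigenvector of $A$ for $\lambda$. Then
\begin{equation}
\label{eq:inertia}
    n_-\geq\ns(A,\by)-c_*+\rho,\qquad n_+\geq\ns(-A,\by)-c_*+\rho,\qquad n_0\geq c_*-\rho.
\end{equation}
The first two inequalities are equivalent to
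\[
    n_-+n_0+\rho-z-\tau\leq\ns(A,\by)\leq n_-+c_*-\rho,
\]
and also to
\[
    n_-+n_0+\rho-c_*-z+\bhet\leq|\het(A,\by)|\leq n_--\rho+\beta_*-\bhom.
\]
Here $(n_+,n_-,n_0)$ is the inertia of $A-\lambda I$ and $\rho$ is the rank of the flux matrix.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:flux} for $A-\lambda I$ gives the first and third inequalities in \eqref{eq:inertia}. For $\lambda I-A$, whose flux matrix is $-F$, it gives the second. By \eqref{eq:dual} and $n=n_++n_-+n_0$, the second inequality is the lower bound for $\ns(A,\by)$. Finally, \eqref{eq:edges} and \eqref{eq:dual} give $|\het(A,\by)|=\ns(A,\by)-c_*+\tau+\bhet$, which turns the bounds for $\ns(A,\by)$ into those for $|\het(A,\by)|$.
\end{proof}

We now compare this with \eqref{eq:lin}. A \emph{signed zero} is a vertex $v\in V_{\by=0}$ such that $s(v,X)\in\{+,-\}$ for the vertex set $X$ of some component of $G-v$.

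\begin{proposition}
\label{prop:compare}
If an eigenvector $\by$ has $p$ signed zeros, then $\rho\geq\max\{p,c_*-n_0\}$. Consequently, Theorem~\ref{thm:main} implies \eqref{eq:lin}.
\end{proposition}
\begin{proof}
Let $v$ and $X$ be as above. Then $\by_X$ is a sum of vectors $\by_K$, and $(A-\lambda I)\by_X$ is a nonzero multiple of $\be_v$. Thus the row space of $F$ contains $p$ distinct standard basis vectors, and $\rho\geq p$. The bound $\rho\geq c_*-n_0$ is part of \eqref{eq:inertia}. It follows that $c_*-\rho\leq\min\{c_*-p,n_0\}$ and $n_0+\rho\geq\max\{c_*,n_0+p\}$, while $\tau\leq\beta_*$ by definition.
\end{proof}

\begin{example}
\label{ex:gap}
Start with a complete graph on $v_1,w_1,\ldots,v_m,w_m$. For each $i$, add two vertices $a_i,b_i$ and join both to $v_i$ and $w_i$. Let $A$ have $-1$ on all edges, $-1$ on the diagonal at $v_i,w_i$, and $0$ on the diagonal at $a_i,b_i$. Then $\by=\sum_i(\be_{a_i}-\be_{b_i})$ is an eigenvector for $\lambda=0$, with
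\[
    n=4m,\quad \ns(\pm A,\by)=c_*=z=2m,\quad \rho=m,\quad \beta_*=\tau=0.
\]
The graph has no cut vertex, so $p=0$. The vectors $\be_{a_i}-\be_{b_i}$ and $\be_{v_i}-\be_{w_i}$ lie in $\ker(A)$, and $n_\pm\geq m$ by \eqref{eq:inertia}, so the inertia is $(m,m,2m)$. Now \eqref{eq:lin} gives $m\leq\ns(A,\by)\leq3m$, whereas both bounds in Theorem~\ref{thm:main} equal $2m$.
\end{example}

\section{Realization of signs}
\label{sec:real}

In this section, we prove a converse of Theorem~\ref{thm:main}.

\begin{definition}
Let $\by$ be an eigenvector of $A\in\mptn(G)$. A \emph{realization} of the signs of $A$ and $\by$ is a pair $(M,\bx)$ such that $M\in\mptn(G)$ has the same off-diagonal signs as $A$, $\bx$ has the same signs as $\by$, and $M\bx=\bzero$. Let $\mathcal{F}$ be the set of real matrices $F$, indexed like the flux matrix, such that
\begin{enumerate}[label={\rm(\arabic*)}]
\item $(F)_{K,v}$ has sign $s(v,K)$ whenever $s(v,K)\neq\circledast$, and
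\item every column of $F$ sums to zero.
\end{enumerate}
Define $\rho_{\min}=\min\{\rank(F):F\in\mathcal{F}\}$.
\end{definition}

Taking the eigenvalue to be $0$ loses nothing, since the diagonal is free. The set $\mathcal{F}$ depends only on the signs, and it contains the flux matrix of every realization.

\begin{theorem}
\label{thm:real}
Let $\by$ be an eigenvector of $A\in\mptn(G)$, and let $F\in\mathcal{F}$ have rank $\rho$. Then $F$ is the flux matrix of a realization. The values of $n_-(M)$ over all realizations with flux matrix $F$ are exactly the integers $\nu$ with
\[
    \ns(A,\by)-c_*+\rho\leq\nu\leq n-\ns(-A,\by),
\]
and each of them occurs for a realization $(M,\by)$ with $n_0(M)=c_*-\rho$.
\end{theorem}
\begin{proof}
Let $q=\ns(A,\by)$, $\bar q=\ns(-A,\by)$, and $d=c_*-\rho$. By \eqref{eq:inertia}, any realization with flux matrix $F$ satisfies $n_-(M)\geq q-d$ and $n_+(M)+n_0(M)\geq\bar q$. So no other value occurs.

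We first construct one realization $(M_0,\by)$. For each $K$ and $v$, condition (1) lets us choose the entries on the edges between $v$ and $K$ with the required signs and with $\sum_{u\in K}(M_0)_{v,u}(\by)_u=(F)_{K,v}$. Copy the other off-diagonal entries from $A$. By condition (2), $M_0\by$ vanishes on $V_{\by=0}$ for any choice of the diagonal. Choose the diagonal so that it also vanishes on $V_{\by\neq0}$.

Next we vary $M_0$. Let $J=E(G_*)\cup V_{\by=0}$. Put $\bb_e=\be_u/(\by)_u-\be_v/(\by)_v$ for $e=\{u,v\}\in E(G_*)$, and $\bb_v=\be_v$ for $v\in V_{\by=0}$. For $\bt\in\mathbb{R}^J$, define
\[
    M(\bt)=M_0+\sum_{j\in J}(\bt)_j\bb_j\bb_j\trans.
\]
Each $\bb_j$ is orthogonal to $\by$, and no entry between $V_{\by\neq0}$ and $V_{\by=0}$ changes. Hence $M(\bt)\by=\bzero$ and the flux matrix is still $F$. On an edge $e=\{u,v\}$ of $G_*$, the product $(\by)_u(M_0)_{u,v}(\by)_v$ is lowered by $(\bt)_e$. So $M(\bt)$ has the required signs exactly when $\bt$ lies in a certain product $\Omega$ of open intervals containing $\bzero$. The interval is unbounded above for a homogeneous edge, unbounded below for a heterogeneous edge, and equal to $\mathbb{R}$ for a vertex. The kernel of every $M(\bt)$ contains the same $d$-dimensional space $U$ from Proposition~\ref{prop:flux}. Let $f(\bt)$ be the determinant of the restriction of $M(\bt)$ to $U^\perp$. Then $f$ is a polynomial, and $f(\bt)\neq0$ if and only if $n_0(M(\bt))=d$.

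Let $P$ be the sum of $\bb_j\bb_j\trans$ over $j\in\hom(A,\by)\cup V_{\by=0}$. It is positive semidefinite, and its kernel is the column space of the domain matrix, so its rank is $n-q$. For large $\theta$, the quadratic form of $M_0+\theta P$ is positive definite on $\Col(P)$, so this matrix has at least $n-q$ positive eigenvalues. By \eqref{eq:inertia}, its inertia must be $(n-q,q-d,d)$. In the same way, subtracting a large multiple of the sum over $\het(A,\by)\cup V_{\by=0}$ gives the inertia $(\bar q-d,n-\bar q,d)$. We have found $\bt',\bt''\in\Omega$ at which $f$ is nonzero and $n_-$ equals $q-d$ and $n-\bar q$, respectively.

Finally, go from $\bt'$ to $\bt''$ by changing one coordinate at a time. All intermediate points lie in $\Omega$, and the value of $f$ at each of them is a nonzero polynomial in $(\bt',\bt'')$. A small perturbation of $\bt'$ and $\bt''$ therefore makes all these values nonzero while keeping the two end inertias. Consecutive matrices differ by a matrix of rank at most one, so $n_-$ changes by at most one at each step. Hence it takes every value from $q-d$ to $n-\bar q$.
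\end{proof}

The two ends of this range give equality in the first and second inequalities of \eqref{eq:inertia}. Thus each bound in Theorem~\ref{thm:main} is attained for every sign pattern and every feasible $\rho$. We can now answer the opening question.

\begin{corollary}
\label{cor:range}
Let $\by$ be an eigenvector of $A\in\mptn(G)$. The values of $n_-(M)$ over all realizations are exactly the integers from $\ns(A,\by)-c_*+\rho_{\min}$ to $n-\ns(-A,\by)$. There is a realization in which $0$ is the $k$-th smallest eigenvalue if and only if $k$ satisfies \eqref{eq:range}.
\end{corollary}
\begin{proof}
The first statement is the union of the ranges in Theorem~\ref{thm:real}. Zero is the $k$-th eigenvalue of $M$ exactly when $n_-(M)+1\leq k\leq n-n_+(M)$, so \eqref{eq:range} is necessary by \eqref{eq:inertia}. Conversely, take $F\in\mathcal{F}$ of rank $\rho_{\min}$, and let $d=c_*-\rho_{\min}$. We have $d\geq1$ because the columns of $F$ sum to zero. Theorem~\ref{thm:real} realizes the indices $\nu+1,\ldots,\nu+d$ for each $\nu$ in its range, and these cover \eqref{eq:range}.
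\end{proof}

\begin{remark}
Every valid bound on $n_-$ or on $n_-+n_0$ in terms of the signs follows from Corollary~\ref{cor:range}. For instance, Lin's weak nodal domain theorem, applied to a realization with the least $n_-$, shows that $\nw(A,\by)-1\leq\ns(A,\by)-c_*+\rho_{\min}$ on connected graphs. The gap can be large. In Example~\ref{ex:gap} we have $\rho_{\min}=m$, so every realization has $n_-\geq m$. However, $V_{\by=0}$ is connected there and separates all strong domains from each other, so \cite[Definition~5.9]{Lin26} gives $\nw(A,\by)\leq2$. For $m\geq2$, no realization of these signs makes the weak bound tight.
\end{remark}

\section{Graphs of bounded degree or genus}
\label{sec:genus}

Let $M\in\mdso(G)$. Then $\by$ has constant sign on each strong domain $X$, so for $v\in V_{\by=0}$,
\begin{equation}
\label{eq:nocancel}
    (M\by_X)_v\neq0\quad\text{if and only if}\quad v\text{ has a neighbor in }X.
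\end{equation}
This allows us to bound $r(M,\by)$ from below using the graph alone.

\begin{theorem}
\label{thm:degree}
Let $G$ be a connected graph of maximum degree $\Delta\geq2$ and $A\in\mdso(G)$. If $\by$ is an eigenvector of $A$ for $\lambda_k$, then
\[
    \ns(A,\by)\leq(\Delta-1)(k-1)+1.
\]
\end{theorem}
\begin{proof}
Let $M=A-\lambda_kI$. By Proposition~\ref{prop:flux}, $\ker(MS)$ has codimension at most $n_-\leq k-1$, and each $\ba\in\ker(MS)$ satisfies
\begin{enumerate}[label={\rm(\roman*)}]
\item $(\ba)_i=(\ba)_j$ whenever $X_i$ and $X_j$ are adjacent, and
\item $\sum_i(M\by_{X_i})_v(\ba)_i=0$ for each $v\in V_{\by=0}$.
\end{enumerate}
Mark one strong domain. While some domain is unmarked, take a shortest path from the marked domains to the unmarked ones. If it is a single edge, record equation (i) for this edge and mark the domain at its end. Otherwise, its second to last vertex $v$ is a zero of $\by$, and the predecessor of $v$ is not in an unmarked domain. In this case, record equation (ii) for $v$ and mark the at most $\Delta-1$ unmarked domains adjacent to $v$.

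By \eqref{eq:nocancel}, each recorded equation involves a variable absent from all earlier ones. The equations are thus independent, so there are at most $k-1$ steps. Each step marks at most $\Delta-1$ domains.
\end{proof}

\begin{example}
Let $t=k-1\geq1$. Take a path $u_0,v_1,u_1,\ldots,v_t,u_t$ and attach $\Delta-2$ leaves to each $v_i$. Let $(\by)_{u_0}=1$ and $(\by)_{v_i}=0$, and give the value $-(\by)_{u_{i-1}}/(\Delta-1)$ to the neighbors of $v_i$ other than $u_{i-1}$. This is a null vector of the negative adjacency matrix $A$, with $\ns(A,\by)=c_*=(\Delta-1)t+1$ and $\rho=t$. Theorem~\ref{thm:real} gives a realization with $n_-=t$, so Theorem~\ref{thm:degree} is sharp.
\end{example}

The \emph{Euler genus} $\gamma(G)$ is the least value of $2-\chi(\Sigma)$ over the closed connected surfaces $\Sigma$ in which $G$ embeds. It does not increase under taking minors. By Euler's formula, a connected simple bipartite graph $H$ on at least three vertices has at most $2|V(H)|-4+2\gamma(H)$ edges; see, e.g., \cite{MT01}. In particular, if its parts are $R$ and $C$ and each vertex of $R$ has degree at least three, then
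\begin{equation}
\label{eq:euler}
    |R|\leq2|C|-4+2\gamma(H).
\end{equation}
We also need the following fact, whose proof is a standard surgery.

\begin{lemma}
\label{lem:contract}
If $G[X]$ is connected, then $\gamma(G[X])+\gamma(G/X)\leq\gamma(G)$.
\end{lemma}
\begin{proof}
Embed $G$ in a surface of Euler genus $\gamma(G)$. Let $N$ be a closed regular neighborhood of $G[X]$ that meets the rest of $G$ only in initial segments of the edges leaving $X$. It is a connected surface with $b\geq1$ boundary circles. Write $\chi(N)=2-h-b$. Capping the circles with disks shows that $h\geq\gamma(G[X])$.

Replace $N$ by a sphere with $b$ holes. The result is a closed connected surface of Euler genus $\gamma(G)-h$. Inside the new piece, join one new vertex by internally disjoint arcs to the points where the edges leaving $X$ meet the boundary. After removing parallel edges, this is an embedding of $G/X$.
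\end{proof}

The \emph{bipartite graph} of a matrix $F\in\mathbb{R}^{R\times C}$ has parts $R$ and $C$ and an edge for each nonzero entry. The next lemma is the key step. It says that $|C|-2$ in \eqref{eq:euler} can be replaced by the rank of any matrix with this graph.

\begin{lemma}
\label{lem:surface}
Let $F\in\mathbb{R}^{R\times C}$ have at least three nonzero entries in each row, and let $H$ be its bipartite graph. Then $|R|\leq2\rank(F)+2\gamma(H)$.
\end{lemma}
\begin{proof}
We prove by induction on $|C|$ the stronger statement that
\[
    |R|\leq2\rank(F[R,C\setminus\{w\}])+2\gamma(H)\quad\text{for every }w\in C.
\]
We may assume $R\neq\emptyset$, so $|C|\geq3$. If $w$ has no neighbor of degree exactly three, then $F[R,C\setminus\{w\}]$ satisfies the hypothesis, and the statement follows by induction, with any remaining column in place of $w$.

Otherwise, some row $r_1$ has neighborhood $C_1=\{w,w',v_1\}$. As long as some row $r_{i+1}$ has exactly one neighbor $v_{i+1}$ outside $C_i$, put $C_{i+1}=C_i\cup\{v_{i+1}\}$. Suppose this stops at $C'=C_t$, so $|C'|=t+2$. Let $R'$ be the set of rows with all their neighbors in $C'$, and let $X=R'\cup C'$. The graph $H[X]$ is connected, since each $r_{i+1}$ has a neighbor in $C_i$. By \eqref{eq:euler},
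\begin{equation}
\label{eq:inside}
    |R'|\leq2t+2\gamma(H[X]).
\end{equation}

Let $R''=R\setminus R'$ and $C''=C\setminus C'$. Since the process has stopped, each row in $R''$ has at least two neighbors in $C''$. Append to $F[R'',C'']$ a column $w^*$ with entry $1$ in the rows that have a neighbor in $C'$ and $0$ in the others. The new matrix has fewer columns than $F$, has at least three nonzero entries in each row, and has bipartite graph $H/X$. The induction hypothesis for the column $w^*$ gives
\begin{equation}
\label{eq:outside}
    |R''|\leq2\rank(F[R'',C''])+2\gamma(H/X).
\end{equation}

The submatrix on the rows $r_1,\ldots,r_t$ and the columns $v_1,\ldots,v_t$ is triangular with nonzero diagonal, and $F[R',C'']=O$. Hence
\[
    \rank(F[R,C\setminus\{w\}])\geq t+\rank(F[R'',C'']).
\]
Adding \eqref{eq:inside} and \eqref{eq:outside} and applying Lemma~\ref{lem:contract} finishes the induction.
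\end{proof}

\begin{theorem}
\label{thm:genus}
Let $G$ be a $3$-connected graph, $A\in\mdso(G)$, and $k\geq2$. If $\by$ is an eigenvector of $A$ for $\lambda_k$, or more generally a local null vector of $A-\lambda_kI$, then
\[
    \ns(A,\by)\leq2(k-1)+2\gamma(G).
\]
\end{theorem}
\begin{proof}
Let $q=\ns(A,\by)$. Proposition~\ref{prop:flux} gives $q-c_*+\rho\leq k-1$. If $c_*\leq1$, then $q\leq k\leq2(k-1)$. So assume $c_*\geq2$. The neighbors of a component of $G_*$ separate it from another component, so there are at least three of them, all in $V_{\by=0}$.

Let $c_1$ be the number of components of $G_*$ that consist of a single strong domain. By \eqref{eq:nocancel}, the corresponding rows of the flux matrix each have at least three nonzero entries, and the bipartite graph of this submatrix is a minor of $G$. Lemma~\ref{lem:surface} gives $c_1\leq2\rho+2\gamma(G)$. Every other component contains at least two strong domains, so $q\geq2c_*-c_1$. Therefore,
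\[
    q\leq2(q-c_*)+c_1\leq2(q-c_*+\rho)+2\gamma(G)\leq2(k-1)+2\gamma(G).\qedhere
\]
\end{proof}

The planar graphs $K_{2,m}$ show that $3$-connectivity is needed, as observed in \cite{LLMY10}. The next example shows that the bound is sharp on every surface.

\begin{example}
\label{ex:surface}
Fix a closed surface of Euler genus $\gamma$. For all large $k$, it has a simplicial triangulation $T$ with $k+1$ vertices and a proper $3$-coloring. Indeed, a barycentric subdivision is $3$-colorable, and two operations preserve this property. We can add three vertices by replacing a face with the other seven faces of an octahedron. We can add two by subdividing an edge twice and joining the new vertices to the two vertices opposite that edge. On the sphere, starting from the octahedron, we obtain $k=5$ and every $k\geq7$.

The triangulation $T$ has $2(k-1)+2\gamma$ faces. Let $N$ be its face--vertex incidence matrix. A vector in $\ker(N)$ takes equal values at the two vertices opposite any edge. Since the dual graph is connected, $\ker(N)$ consists of the vectors that are constant on each color class, with the three values summing to zero. Thus $\rank(N)=k-1$. The same argument applies after deleting any one row, because the dual graph stays connected when one face is removed. So each row is a combination of the others, and there is a vector $\bw$ with no zero entries and $N\trans\bw=\bzero$.

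Form $G$ by placing a new vertex in each face and joining it to the three corners. It is again a simplicial triangulation, hence $3$-connected. Let $A$ be its negative adjacency matrix, and let $\by$ equal $\bw$ on the new vertices and zero on $T$. Then $A\by=\bzero$ and $\ns(A,\by)=c_*=2(k-1)+2\gamma$. The flux matrix is $-\operatorname{diag}(\bw)N$, so $\rho=k-1$. Theorem~\ref{thm:real} gives a realization with
\[
    n_-=k-1\quad\text{and}\quad n_0=k-1+2\gamma,
\]
for which equality holds in Theorem~\ref{thm:genus}.
\end{example}

\section{Eigenvalue multiplicity}
\label{sec:mult}

A large eigenspace contains a vector with many prescribed zeros, and Euler's formula turns these zeros into nodal domains. This strategy goes back to Cheng \cite{Cheng76} and Besson \cite{Besson80}. It is used on graphs in \cite{LLMY10} and, for the second eigenvalue, in \cite{vdH95,LLP23}. On a graph, the zeros may fill a large region with a small boundary and produce few domains. We deal with this by repeating the argument inside that region, which yields a local null vector.

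\begin{lemma}
\label{lem:mult}
Let $G$ be a graph and $M\in\mdso(G)$. Then $M$ has a local null vector $\bx$, possibly zero, such that
\[
    n_0(M)\leq\ns(M,\bx)+r(M,\bx)+2\gamma(G).
\]
\end{lemma}
\begin{proof}
We use induction on $n$. If $n_0(M)=0$, which includes the case $n=0$, take $\bx=\bzero$. If $G$ is disconnected, apply the induction hypothesis to one component and to the rest of $G$. The quantities $n_0$, $\ns$, and $r$ are additive, and Lemma~\ref{lem:contract} bounds the sum of the two Euler genera. So assume that $G$ is connected and $n_0(M)\geq1$, and embed $G$ in a surface of Euler genus $\gamma(G)$.

List the vertices as $v_1,\ldots,v_n$ by breadth-first search from any vertex $v_1$. When a vertex is processed, we examine its edges in their cyclic order in the embedding, starting with the edge to its parent if it has one, and append each neighbor not yet listed. Choose a nonzero $\by\in\ker(M)$ whose first nonzero entry is as late as possible, say at $v_{j+1}$. Let $W=\{v_1,\ldots,v_j\}$ and $q=\ns(M,\by)$. By this choice, the vectors in $\ker(M)$ that vanish on $W$ are the multiples of $\by$. In particular, the space $U$ in Proposition~\ref{prop:flux} has dimension one, so $r(M,\by)=q-1$. If $j=0$, then $n_0(M)=1$ and we take $\bx=\by$.

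Suppose $j\geq1$, and let $u\in W$ be the parent of $v_{j+1}$. Call an edge at $u$ \emph{early} if it was examined before $\{u,v_{j+1}\}$ while $u$ was being processed. The early edges lead to vertices of $W$ and are consecutive around $u$. Form $G'$ by adding a vertex $u'$ adjacent to $u$ and moving the early edges from $u$ to $u'$. Then $G'$ embeds in the same surface. Set $(\by)_{u'}=0$.

Call a vertex of $G'$ \emph{interior} if $\by$ vanishes on it and on all its neighbors. The vertex $u'$ and all vertices listed before $u$ are interior, and they induce a connected subgraph of $G'$, since the edge from $u$ to its parent, if any, is early. Let $J$ be the vertex set of the component containing them in the subgraph induced by the interior vertices. Let $Z=J\setminus\{u'\}$, and let $L$ be the set of vertices outside $J$ with a neighbor in $J$. Then $u\in L$, the vector $\by$ vanishes on $Z\cup L$, and every neighbor of $Z$ in $G$ lies in $Z\cup L$. Each vertex of $W$ listed after $u$ was reached from a vertex listed before $u$ or along an early edge. Hence $W\subseteq Z\cup L$.

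A vector in $\ker(M)$ that vanishes on $L$ restricts to a vector in $\ker(M[Z])$. If this restriction is zero, then the vector vanishes on $W$ and is a multiple of $\by$. Therefore,
\begin{equation}
\label{eq:step}
    n_0(M)\leq|L|+1+n_0(M[Z]).
\end{equation}

A vertex $v\in L$ is not interior, so it has a neighbor in the support of $\by$. Since $(\by)_v=(M\by)_v=0$, it has neighbors of both signs, and the edges to them have not been moved. Contract $J$ and each strong domain of $\by$, keep only the edges between $L$ and the $q+1$ contracted vertices, and discard isolated vertices. This gives a connected bipartite minor of $G'/J$ in which every vertex of $L$ has degree at least three. Since $G[Z]$ is a subgraph of $G'[J]$, Inequality \eqref{eq:euler} and Lemma~\ref{lem:contract} give
\begin{equation}
\label{eq:boundary}
    |L|\leq2q-2+2\gamma(G'/J)\leq2q-2+2\gamma(G)-2\gamma(G[Z]).
\end{equation}

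Let $\bx'$ be given by the induction hypothesis for $M[Z]$. Extend it by zeros and put $\bx=\by+\bx'\in\mathbb{R}^V$. The two supports are disjoint and no edge joins them, so $\bx$ is a local null vector of $M$ with $\ns(M,\bx)=q+\ns(M[Z],\bx')$. Let $S$ be the domain matrix of $\bx$. The columns of $MS$ that come from $\by$ have rank $q-1$ and vanish on $Z$. The other columns, restricted to $Z$, have rank $r(M[Z],\bx')$. Thus $r(M,\bx)\geq q-1+r(M[Z],\bx')$. By \eqref{eq:step} and \eqref{eq:boundary},
\[
\begin{aligned}
    n_0(M)&\leq2q-1+\ns(M[Z],\bx')+r(M[Z],\bx')+2\gamma(G)\\
    &\leq\ns(M,\bx)+r(M,\bx)+2\gamma(G),
\end{aligned}
\]
as required.
\end{proof}

\begin{theorem}
\label{thm:mult}
Let $G$ be a $3$-connected graph, $A\in\mdso(G)$, and $k\geq2$. Then the multiplicity of $\lambda_k$ is at most $3(k-1)+4\gamma(G)$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:mult} to $M=A-\lambda_kI$. We have $\ns(M,\bx)\leq2(k-1)+2\gamma(G)$ by Theorem~\ref{thm:genus} and $r(M,\bx)\leq k-1$ by Proposition~\ref{prop:flux}.
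\end{proof}

For $k=2$ and $\gamma(G)=0$, this is the sharp bound $3$ behind Colin de Verdi\`ere's planarity criterion; see \cite{vdH95}. Example~\ref{ex:surface} has multiplicity $k-1+2\gamma$, so for each $\gamma$ and all large $k$ the bound is within a factor of three of the optimum.

\section{Computational complexity}
\label{sec:hard}

All terms in \eqref{eq:range} other than $\rho_{\min}$ are easy to compute. We show that this term cannot be replaced by an efficiently computable one unless $\mathrm{P}=\mathrm{NP}$. Bhangale and Kopparty \cite[Theorem~1.1]{BK15} proved that the following problem is complete for the existential theory of the reals $\exists\mathbb{R}$, and hence NP-hard: given a matrix $P$ with entries in $\{1,-1,0\}$, decide whether some real matrix of rank at most three has the same signs as $P$.

\begin{theorem}
Deciding whether given signs of $A$ and $\by$ have a realization with $n_-\leq3$ is $\exists\mathbb{R}$-complete.
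\end{theorem}
\begin{proof}
The problem is in $\exists\mathbb{R}$, since $n_-(M)\leq3$ if and only if $M=XX\trans-YY\trans$ for some $X\in\mathbb{R}^{n\times n}$ and $Y\in\mathbb{R}^{n\times3}$. Given $P$, let
\[
    A=\begin{bmatrix}O&O&P\\O&O&-P\\P\trans&-P\trans&O\end{bmatrix}
    \quad\text{and}\quad
    \by=\begin{bmatrix}\bone\\\bone\\\bzero\end{bmatrix}.
\]
Then $A\by=\bzero$ and $\ns(A,\by)=c_*$, so the least value of $n_-$ is $\rho_{\min}$ by Corollary~\ref{cor:range}. The upper half of any matrix in $\mathcal{F}$ has the signs of $P$. Conversely, if $B$ has the signs of $P$, then $B$ stacked on $-B$ lies in $\mathcal{F}$. Thus $\rho_{\min}$ is the least rank of a matrix with the signs of $P$.
\end{proof}

We turn to Lin's question on computing $\nw(A,\by)$. We need its definition \cite[Definition~5.9]{Lin26} only when every edge of $G$ joins $V_{\by\neq0}$ to $V_{\by=0}$. In this case, $\nw(A,\by)$ is the largest size of a \emph{weak cover}, which is a family of connected induced subgraphs with the following properties.
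\begin{enumerate}[label={\rm(\alph*)}]
\item Each vertex of $V_{\by\neq0}$ lies in exactly one member.
\item Each $v\in V_{\by=0}$ lies in at most two members. If it lies in any, then these members contain all edges at $v$. If it lies in two, then $s(v,X)\in\{+,-\}$ for the set $X$ of its neighbors in one of them.
\item The vertices lying in some member induce a connected subgraph.
\end{enumerate}
Let $\Gamma(H)$ be the largest size of an inclusion-minimal dominating set of a graph $H$. Computing $\Gamma(H)$ is NP-hard \cite{CFHJ90}.

\begin{theorem}
Computing $\nw(A,\by)$ is NP-hard, even when $G$ is connected and bipartite, $A\in\mdso(G)$, and $A\by=\bzero$.
\end{theorem}
\begin{proof}
Given a nonempty graph $H$, let $G$ have the vertices of $H$, a copy $v'$ of each $v\in V(H)$, and one more vertex $o$. The edges of $G$ join each $v'$ to $o$ and to every vertex of the closed neighborhood $N_H[v]$. Let $\by$ be $1$ at $o$, $-1$ on $V(H)$, and $0$ on the copies. Let $A\in\mdso(G)$ have zero diagonal, $(A)_{v',o}=-|N_H[v]|$, and $-1$ on all other edges. Then $A\by=\bzero$. We show that $\nw(A,\by)=\Gamma(H)+1$.

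Let $D$ be a minimal dominating set of $H$. For each $v\in D$, choose $u_v\in N_H[v]$ that is dominated by no other vertex of $D$. Take the $|D|$ edges $\{v',u_v\}$, together with the subgraph induced by $o$, the copies of $D$, and the unchosen vertices of $H$. These form a weak cover of size $|D|+1$.

Conversely, consider any weak cover. By (a) and (c), the vertices whose copies lie in some member dominate $H$, so they include a minimal dominating set $D$. No member is a single copy $v'$, by (b) and the fact that $s(v',N_G(v'))=\circledast$. Thus every member contains a vertex of $V_{\by\neq0}$, and this vertex is adjacent to $v'$ for some $v\in D$. By (a) and (b), the member contains $v'$. For the same reason, the member containing $o$ contains all copies of $D$. Each copy lies in at most one other member, so there are at most $|D|+1$ members.
\end{proof}

\section{Concluding remarks}
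\label{sec:conclusion}

The rank of the flux matrix accounts for the effect of the zeros of an eigenvector on the position of its eigenvalue. It gives the exact range of positions for each sign pattern, and it leads to sharp Courant-type bounds for graphs of bounded degree and for $3$-connected graphs on surfaces.

Our results on the multiplicity are less complete. Theorem~\ref{thm:real} finds all inertias with $n_0=c_*-\rho$, but we do not determine those with larger nullity. That problem contains the inverse inertia problem for signed graphs, as one sees by adding an isolated vertex that carries $\by$. We also do not know the best constants in Theorem~\ref{thm:mult}. For plane domains, a sharp multiplicity bound was recently announced in \cite{CLZ26}. Is the multiplicity of $\lambda_k$ at most $k+1$ for every discrete Schr\"odinger operator on a $3$-connected planar graph? Finally, what replaces the factor $2$ in Theorem~\ref{thm:genus} when the graph is $4$-connected or $5$-connected?

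\begin{thebibliography}{99}

\bibitem{Berkolaiko08}
G.~Berkolaiko. A lower bound for nodal count on discrete and metric graphs. \emph{Comm. Math. Phys.}, 278:803--819, 2008.

\bibitem{BBG25}
G.~Berkolaiko, J.~C. Bronski, and M.~Goresky. Cycle intersection form and oscillation of graph eigenfunctions. arXiv:2507.22200, 2025.

\bibitem{Besson80}
G.~Besson. Sur la multiplicit\'e de la premi\`ere valeur propre des surfaces riemanniennes. \emph{Ann. Inst. Fourier}, 30:109--128, 1980.

\bibitem{BK15}
A.~Bhangale and S.~Kopparty. The complexity of computing the minimum rank of a sign pattern matrix. arXiv:1503.04486, 2015.

\bibitem{BD14}
J.~C. Bronski and L.~DeVille. Spectral theory for dynamics on graphs containing attractive and repulsive interactions. \emph{SIAM J. Appl. Math.}, 74:83--105, 2014.

\bibitem{CLZ26}
Z.~Chen, C.-G. Long, and S.~Zhang. Sharp universal bound on the multiplicity of Dirichlet, Neumann, and Robin eigenvalues on bounded plane domains. arXiv:2611.39408, 2026.

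\bibitem{Cheng76}
S.-Y. Cheng. Eigenfunctions and nodal sets. \emph{Comment. Math. Helv.}, 51:43--55, 1976.

\bibitem{CFHJ90}
G.~A. Cheston, G.~Fricke, S.~T. Hedetniemi, and D.~P. Jacobs. On the computational complexity of upper fractional domination. \emph{Discrete Appl. Math.}, 27:195--207, 1990.

\bibitem{DGLS01}
E.~B. Davies, G.~M.~L. Gladwell, J.~Leydold, and P.~F. Stadler. Discrete nodal domain theorems. \emph{Linear Algebra Appl.}, 336:51--60, 2001.

\bibitem{Fiedler75}
M.~Fiedler. Eigenvectors of acyclic matrices. \emph{Czechoslovak Math. J.}, 25:607--618, 1975.

\bibitem{GL23}
C.~Ge and S.~Liu. Symmetric matrices, signed graphs, and nodal domain theorems. \emph{Calc. Var. Partial Differential Equations}, 62, 2023. arXiv:2201.00198.

\bibitem{HMOD19}
K.~Hassani Monfared, G.~MacGillivray, D.~D. Olesky, and P.~van den Driessche. Inertias of Laplacian matrices of weighted signed graphs. arXiv:1912.03844, 2019.

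\bibitem{vdH95}
H.~van der Holst. A short proof of the planarity characterization of Colin de Verdi\`ere. \emph{J. Combin. Theory Ser. B}, 65:269--272, 1995.

\bibitem{LLP23}
C.~Lanuel, F.~Lazarus, and R.~Pendavingh. A linear bound for the Colin de Verdi\`ere parameter $\mu$ for graphs embedded on surfaces. arXiv:2303.00556, 2023.

\bibitem{Lin26}
J.~C.-H. Lin. Congruent quotient matrix, nodal domain, and nodal count. arXiv:2611.00789, 2026.

\bibitem{LLMY10}
Y.~Lin, G.~Lippner, D.~Mangoubi, and S.-T. Yau. Nodal geometry of graphs on surfaces. \emph{Discrete Contin. Dyn. Syst.}, 28:1291--1298, 2010. arXiv:1307.3226.

\bibitem{MU24}
T.~McKenzie and J.~Urschel. Nodal decompositions of a symmetric matrix. \emph{Int. Math. Res. Not.}, 2024. arXiv:2305.10598.

\bibitem{Mohammadian16}
A.~Mohammadian. Graphs and their real eigenvectors. \emph{Linear Multilinear Algebra}, 64:136--142, 2016.

\bibitem{MT01}
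B.~Mohar and C.~Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{XY12}
H.~Xu and S.-T. Yau. Nodal domain and eigenvalue multiplicity of graphs. \emph{J. Comb.}, 3:609--622, 2012.

\end{thebibliography}

\end{document}
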